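\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\acl}{\mathbin{\blacktriangleright\!\!\vartriangleleft}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Md}{{}^{\sigma}\!M_\delta}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

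\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A short proof of the van Est isomorphism\\ for SAYD modules over Lie-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nin In this paper we give a short proof of the van Est type theorem of Rangipour and S\"utl\"u. The theorem identifies the periodic Hopf cyclic cohomology of $R(\Fg_2)\acl U(\Fg_1)$, with coefficients coming from a stable-anti-Yetter-Drinfeld (SAYD) module over $\Fg_1\bowtie\Fg_2$, with the cohomology of a relative perturbed Koszul complex. We first show that the stability operator over the Hopf algebra is the exponential of the one over the Lie algebra. We then compare both complexes with a single injective resolution of the coefficients. The isomorphism is induced by maps of complexes, and three hypotheses of the original statement are removed or weakened. Finally, two examples illustrate the result.
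\end{abstract}

\section{Introduction}

The cyclic cohomology of Hopf algebras goes back to the work of Connes and Moscovici on the transverse index theorem \cite{CM}, where it was computed by a van Est isomorphism with Gelfand-Fuks cohomology. Its general coefficients, the stable-anti-Yetter-Drinfeld (SAYD) modules, were found later in \cite{HKRS,JS}.

\medskip
\nin A matched pair of Lie algebras $(\Fg_1,\Fg_2)$ gives rise to a Lie algebra $\Fa=\Fg_1\bowtie\Fg_2$ and to a Hopf algebra $\Hc=R(\Fg_2)\acl U(\Fg_1)$. In \cite{RS1}, Rangipour and S\"utl\"u constructed a modular pair in involution $(\delta,\sigma)$ for $\Hc$ and computed the Hopf cyclic cohomology of $\Hc$ with coefficients induced from representations of $\Fa$. In \cite{RS2} they introduced SAYD modules over Lie algebras, together with a cohomology $\widetilde{HP}$ in which the Chevalley-Eilenberg coboundary is perturbed by a Koszul differential. The main result of \cite{RS3}, Theorem 4.6 there, joins these two works. For a Levi subalgebra $\Fh\subseteq\Fg_2$ and a suitable SAYD module $M$ over $\Fa$, it states that
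\begin{equation}\label{vE}
HP(\Hc,\Md)\cong\widetilde{HP}(\Fa,\Fh,M).
\end{equation}

\nin The only proof of \eqref{vE} known to us is that of \cite{RS3}, see also \cite{Su}. It replaces the Hopf cyclic complex by the cylindrical module of \cite{MR}, filters the coefficients as in \cite{JS}, and identifies the first pages of two spectral sequences by the main theorem of \cite{RS1}. That theorem rests in turn on a passage to a Chevalley-Eilenberg bicomplex and on an explicit van Est map. A morphism of the two filtered complexes, which would carry the identification to the abutments, is not written down in \cite{RS3}.

\medskip
\nin Our proof uses none of this machinery, and it does not assume the case of induced coefficients. The idea is to allow coefficients that are not stable. On these, the differentials of both complexes can be normalized so that their square is $-c$, for one and the same central element $c$. After a regrading of the Lie algebra side, the two complexes have the same Hochschild cohomology in degree zero and no higher Hochschild cohomology on injective modules. A formal lemma then gives \eqref{vE}. The one place where the cyclic structure of $\Hc$ has to be computed is the identity
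$$ m_{\langle0\rangle}\ast m_{\langle-1\rangle}=m\,e^{c} $$
in $\Md$, which we obtain by differentiating the factorization of a one-parameter subgroup.

\medskip
\nin The argument proves somewhat more than is stated in \cite{RS3}. No compatibility between $\Fh$ and $\Fg_1$ is needed, the stability of $\Md$ is a conclusion instead of a hypothesis, and $M$ has to be locally finite over $\Fg_2$ only. The argument also shows that \eqref{vE} shifts the $\Zb_2$-degree by $\dim\Fg_1$.

\medskip
\nin Several ideas are borrowed. Proving van Est theorems by injective resolutions is the method of Hochschild and Mostow \cite{HM}, and Lemma \ref{lem-R} is classical, see \cite{Ho}. The closest precedent for our point of view is Shapiro's work \cite{Shap}, where the stability operator plays the role of a curvature and Hopf cyclic cohomology is an Ext group. The higher homotopies in Lemma \ref{lem-compare} are those of Shamash and Eisenbud \cite{Sham,Ei}. Proposition \ref{prop-AYD} is the construction of \cite[Section 3]{RS3}, with a shorter verification; a counterpart for finite groups is in \cite{BM}. Formula \eqref{dirac} may be viewed as a case of Kostant's formula for the square of the cubic Dirac operator \cite{Ko}. The differentiation in Proposition \ref{prop-T} is the one by which Lax equations are solved through factorization \cite{RST}.

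\medskip
\nin Throughout the paper the ground field is $\Cb$ and, as in \cite{RS1}, Lie algebras are finite dimensional. Modules may have any dimension.

\tableofcontents

\section{Matched pairs of Lie algebras and AYD modules}

This section fixes the notation. We describe the Hopf algebra of a matched pair, and then the category of coefficients in which the proof takes place.

\subsection{Matched pairs and their Hopf algebras}

Let $\Fa=\Fg_1\bowtie\Fg_2$, that is, $\Fa$ is the vector space direct sum of its subalgebras $\Fg_1$ and $\Fg_2$. We set $r=\dim\Fg_1$, $\Uc=U(\Fg_1)$ and $\Vc=U(\Fg_2)$. The letters $u$, $v$, $a$ denote elements of $\Uc$, $\Vc$, $U(\Fa)$ respectively, and $w$ is a second element of $\Vc$. By the Poincar\'e-Birkhoff-Witt theorem, multiplication $\Uc\ot\Vc\to U(\Fa)$ is an isomorphism of coalgebras. Hence $p_1(uv)=\ve(v)u$ and $p_2(uv)=\ve(u)v$ define coalgebra maps. The mutual actions are $v\rt u=p_1(vu)$ and $v\lt u=p_2(vu)$.

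\medskip
\nin Enveloping algebras being cocommutative, we suppress their Sweedler indices. A letter that is repeated in a term stands for the legs of its coproduct, a letter that is absent from a term has had the counit applied to it, and $a^{-1}$ means $S(a)$. One then computes as in a group. For instance,
\begin{equation*}
a=p_1(a)p_2(a),\qquad p_1(vav')=v\rt p_1(a),\qquad p_2(u'au)=p_2(a)\lt u
\end{equation*}
for $v'\in\Vc$ and $u'\in\Uc$.

\medskip
\nin Let $\Fc=R(\Fg_2)\subseteq\Vc^\ast$ be the Hopf algebra of matrix coefficients of finite dimensional representations of $\Fg_2$. The Hopf algebra $\Hc=\Fc\acl\Uc$ of \cite{Ma,RS1} is $\Fc\ot\Uc$ as a vector space. It is built from the action $(u\rt f)(v)=f(v\lt u)$ and from the coaction $u\mapsto u^{\{0\}}\ot u^{\{1\}}\in\Uc\ot\Fc$ with $u^{\{1\}}(v)u^{\{0\}}=v\rt u$. We regard $fu\in\Hc$ as the map $v\mapsto f(v)u$ from $\Vc$ to $\Uc$. Then
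\begin{equation}\label{H}
(fu\,f'u')(v)=f(v)f'(v\lt u)\,uu',\qquad \Delta(fu)(v,w)=f(vw)\,(w\rt u)\ot u .
\end{equation}
The canonical modular pair in involution of $\Hc$ \cite[Theorem 3.2]{RS1} consists of the character $\delta$ and the group-like element $\sigma\in\Fc$ determined by
\begin{equation*}
\delta(f)=f(1),\qquad \delta(X)=\Tr(\ad X|_{\Fg_1}),\qquad \sigma(Z)=\Tr(\ad Z|_{\Fa/\Fg_2}),
\end{equation*}
for $X\in\Fg_1$ and $Z\in\Fg_2$. We write $u\mapsto u^\delta=\delta(u)u$ and $v\mapsto v^\sigma=\sigma(v)v$ for the automorphisms of $\Uc$ and $\Vc$ with $X^\delta=X+\delta(X)$ and $Z^\sigma=Z+\sigma(Z)$.

\subsection{AYD modules over the double crossed sum}

Let $\{e_k\}$ be a basis of $\Fa$ with dual basis $\{\theta^k\}$. A coaction $m\mapsto\sum e_k\ot m\theta^k$ of $\Fa$ on $M$ is the same as an action of $S(\Fa^\ast)$. An AYD module over $\Fa$ is a right module over the Lie algebra $\widetilde\Fa=\Fa^\ast\rtimes\Fa$, in which $\Fa^\ast$ is an abelian ideal and
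\begin{equation}\label{rel}
Y\theta-\theta Y=\theta([\,\cdot\,,Y]),\qquad Y\in\Fa,\quad\theta\in\Fa^\ast .
\end{equation}
It is called unimodular stable, or a unimodular SAYD module, if it is annihilated by
\begin{equation*}
c=\sum_k e_k\theta^k\in U(\widetilde\Fa).
\end{equation*}
These are the definitions of \cite{RS2,RS3}. The element $c$ is central. Indeed, it is $\Fa$-invariant, and $[c,\theta]\in S^2(\Fa^\ast)$ is the quadratic form $Y\mapsto\theta([Y,Y])=0$.

\begin{definition}
Let $\Ac$ be the category of right $\widetilde\Fa$-modules in which every element is annihilated by $S^n(\Fa^\ast)$ for some $n$ and lies in a finite dimensional $\Fg_2$-submodule. In other words, $\Ac$ consists of the AYD modules, stable or not, with locally conilpotent coaction and locally finite $\Fg_2$-action.
\end{definition}

\nin The category $\Ac$ is abelian. In an arbitrary $\widetilde\Fa$-module, the elements with these two properties form a submodule, since $\Fa^\ast$ is an ideal and $\widetilde\Fa$ is finite dimensional. Taking this submodule in injective $U(\widetilde\Fa)$-modules, we see that $\Ac$ has enough injectives. The element $c$ defines a natural endomorphism of every object of $\Ac$. It is locally nilpotent, as it sends the annihilator of $S^{n+1}(\Fa^\ast)$ into that of $S^{n}(\Fa^\ast)$.

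\medskip
\nin Symmetrization $S(\Fa)\to U(\Fa)$ is an $\ad$-equivariant isomorphism of coalgebras. Therefore a locally conilpotent coaction of $\Fa$ is the same as a coaction of $U(\Fa)$, namely
\begin{equation}\label{exp}
m\mapsto\sum_{n\ge0}\frac1{n!}\sum_{k_1,\dots,k_n} e_{k_1}\cdots e_{k_n}\ot m\theta^{k_1}\cdots\theta^{k_n}.
\end{equation}
We abbreviate \eqref{exp} to $m\mapsto g\ot m$, a repeated $g$ standing for the legs of the iterated coaction. The relation \eqref{rel} then says that the coaction sends
\begin{equation}\label{conj}
ma\mapsto a^{-1}ga\ot ma .
\end{equation}

\section{Lie-Hopf algebras and their coefficients}

In this section we attach an AYD module over $\Hc$ to every object of $\Ac$, and we compute its stability operator.

\subsection{The module $\Md$}

For $M\in\Ac$ we define an action and a coaction of $\Hc$ by
\begin{equation}\label{YD}
m\cdot fu=f(p_2(g))\,mu,\qquad \rho(m)(v)=p_1(v^{-1}gv)\ot mv .
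\end{equation}
The second formula does define an element of $\Hc\ot M$. Indeed, local finiteness gives a finite expansion $mv=\sum f_k(v)m_k$ with $f_k\in\Fc$, and $\rho(m)$ is obtained by applying $p_1$ to the coaction of $m_k$, multiplying by $f_k$, and summing over $k$. These are the structures of \cite[Section 3.2]{RS3}. As in \cite[Corollary 2.11]{RS3}, the coactions of $\Uc$ and $\Vc$ entering them are the two factors of the coaction of $U(\Fa)$.

\begin{proposition}\label{prop-AYD}
Let $M\in\Ac$. The formulas
\begin{equation}\label{twist}
m\ast fu=f(p_2(g))\,mu^\delta,\qquad \rho^\sigma(m)(v)=p_1(v^{-1}gv)\ot mv^\sigma
\end{equation}
define a right-left AYD module $\Md$ over $\Hc$, functorially in $M$.
\end{proposition}

\begin{proof}
We show that \eqref{YD} is a Yetter-Drinfeld module. It is a module since, by \eqref{conj},
$$(mu)\cdot f=f(p_2(g)\lt u)\,mu=m\cdot(u\rt f)u .$$
It is a comodule since $\rho(m)(v)=(v^{-1}\rt p_1(g))\ot mv$ is counital, and both $(\Delta\ot\Id)\rho(m)$ and $(\Id\ot\rho)\rho(m)$ take at $(v,w)$ the value
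$$(v^{-1}\rt p_1(g))\ot((vw)^{-1}\rt p_1(g))\ot mvw .$$
Writing $\rho(m)=m_{[-1]}\ot m_{[0]}$, the Yetter-Drinfeld condition reads
$$h_{(2)}(m\cdot h_{(1)})_{[-1]}\ot(m\cdot h_{(1)})_{[0]}=m_{[-1]}h_{(1)}\ot m_{[0]}\cdot h_{(2)} .$$
It is multiplicative in $h$, so we check it for $h=f$ and $h=u$. We evaluate at $v$, use \eqref{H}, and put $g'=v^{-1}gv$. For $h=f$ the two sides are
$$f(p_2(g)v)\,p_1(g')\ot mv\qquad\text{and}\qquad f\big((v\lt p_1(g'))p_2(g')\big)\,p_1(g')\ot mv,$$
and the arguments of $f$ are $p_2(gv)$ and $p_2(vg')$, which coincide. For $h=u$ we have $\Delta(u)=u^{\{0\}}\ot u^{\{1\}}u$. Since $(v\rt u)(v\lt u)=vu$, the two sides are
$$u\,p_1(u^{-1}g'u)\ot mvu\qquad\text{and}\qquad p_1(g')\,(p_2(g')\rt u)\ot mvu,$$
and both equal $p_1(g'u)\ot mvu$.

Finally, twisting a Yetter-Drinfeld module by a modular pair in involution, through $m\ast h=\delta(h_{(2)})\,m\cdot h_{(1)}$ and $m\mapsto\sigma m_{[-1]}\ot m_{[0]}$, gives an AYD module \cite[Lemmas 1.2 and 1.3]{HKRS}. Applied to \eqref{YD}, this is \eqref{twist}.
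\end{proof}

\subsection{The stability operator}

We write $\rho^\sigma(m)=m_{\langle-1\rangle}\ot m_{\langle0\rangle}$ and $T(m)=m_{\langle0\rangle}\ast m_{\langle-1\rangle}$. By definition, $\Md$ is stable when $T=\Id$.

\begin{proposition}\label{prop-T}
For all $M\in\Ac$ and $m\in M$ we have $T(m)=m\,e^{c}$.
\end{proposition}

\begin{proof}
Let $\xi=\sum e_k\ot\theta^k$, an element of the tensor product algebra $U(\Fa)\ot S(\Fa^\ast)$. Here $S(\Fa^\ast)$ serves as a ring of scalars. The formal power series $e^{t\xi}$ is group-like, so it factors as $e^{t\xi}=x(t)y(t)$, with group-like factors $x=p_1(e^{t\xi})$ and $y=p_2(e^{t\xi})$. We define linear maps with values in $U(\widetilde\Fa)$ by
$$\Phi(u\ot\phi)=\phi\,u^\delta,\qquad\Psi(v\ot\phi)=v^\sigma\phi,\qquad\phi\in S(\Fa^\ast).$$
Write $x(1)=\sum u\ot\phi$ and $y(1)=\sum v\ot\psi$, and let $mv^\sigma=\sum f_k(v)m_k$. By \eqref{exp} and \eqref{twist},
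$$T(m)=\sum f_k(v)\,m_k\phi\psi\,u^\delta=\sum m\,v^\sigma\psi\,\phi u^\delta=m\,\Psi(y(1))\,\Phi(x(1)).$$
These sums are finite, since the coefficient of $t^n$ has degree $n$ in $\Fa^\ast$.

Differentiating $e^{t\xi}=xy$ gives
$$x^{-1}\dot x+\dot yy^{-1}=x^{-1}\xi x=y\xi y^{-1}.$$
The two summands on the left are primitive, so their coefficients lie in $\Fg_1$ and in $\Fg_2$ respectively. Take for $\{e_k\}$ the union of bases $\{X_i\}$ of $\Fg_1$ and $\{Z_\alpha\}$ of $\Fg_2$, with dual basis $\{\theta^i,\theta^\alpha\}$. Then
\begin{equation}\label{ode}
\dot x=\sum_i xX_i\;\theta^i(x^{-1}\xi x),\qquad\dot y=\sum_\alpha Z_\alpha y\;\theta^\alpha(y\xi y^{-1}).
\end{equation}
By \eqref{rel}, in $U(\widetilde\Fa)$ we have $u^\delta\theta=\theta(u^{-1}\,\cdot\,u)\,u^\delta$ and $\theta v^\sigma=v^\sigma\,\theta(v\,\cdot\,v^{-1})$ for all $\theta\in\Fa^\ast$. As $x$ and $y$ are group-like, this yields
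$$\Phi(x)\,\theta=\Phi\big(x\;\theta(x^{-1}\xi x)\big),\qquad\theta\,\Psi(y)=\Psi\big(y\;\theta(y\xi y^{-1})\big).$$
Therefore \eqref{ode} becomes
$$\frac{d}{dt}\Phi(x)=\Phi(x)\,c_1,\qquad\frac{d}{dt}\Psi(y)=c_2\,\Psi(y),$$
where $c_1=\sum\theta^iX_i^\delta$ and $c_2=\sum Z_\alpha^\sigma\theta^\alpha$. Hence $\Psi(y)\Phi(x)=e^{tc_2}e^{tc_1}$.

By \eqref{rel} again, $\sum(X_i\theta^i-\theta^iX_i)$ is the linear form $Y\mapsto\sum\theta^i([Y,X_i])$, which equals $\delta$ on $\Fg_1$ and $\sigma$ on $\Fg_2$. This says that $c=c_1+c_2$. Since $c$ is central, $c_1$ and $c_2$ commute, and so $e^{tc_2}e^{tc_1}=e^{tc}$.
\end{proof}

\section{Hopf-cyclic cohomology with coefficients}

We now prove the main theorem. We begin with a comparison lemma, then show that both sides of \eqref{vE} fit into its framework, and finally verify its vanishing hypothesis. We fix a Levi decomposition $\Fg_2=\Fh\ltimes\Fl$, with $\Fh$ semisimple and $\Fl$ the radical.

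\subsection{Curved complexes}

\begin{definition}
A \emph{curved complex} $K$ is a sequence of exact linear functors $K^n$, $n\ge0$, from $\Ac$ to vector spaces, with natural maps $D_k:K^n\to K^{n+1-2k}$, $k\ge0$, whose sum $D$ satisfies $D^2=-K(c)$. In particular $D_0^2=0$, and we denote the cohomology of $(K^\bullet(M),D_0)$ by $H^n_K(M)$. If $Mc=0$, we denote the $\Zb_2$-graded cohomology of $(\bigoplus_nK^n(M),D)$ by $HP_K^\bullet(M)$.
\end{definition}

\begin{lemma}\label{lem-compare}
Let $K$ and $K'$ be curved complexes such that the functors $H^0_K$ and $H^0_{K'}$ are isomorphic, and $H^n_K(I)=H^n_{K'}(I)=0$ for all $n>0$ and all injective $I\in\Ac$. Then $HP^\bullet_K(M)\cong HP^\bullet_{K'}(M)$ whenever $Mc=0$.
\end{lemma}

\begin{proof}
Choose an injective resolution $(I^\bullet,s_0)$ of $M$. We first construct morphisms $s_k:I^n\to I^{n+1-2k}$ such that $s=\sum_{k\ge0}s_k$ satisfies $s^2=c$. The chain map $c$ lifts the zero endomorphism of $M$, so $c=s_0s_1+s_1s_0$ for some $s_1$. Let $k\ge2$, and suppose that $s'=s_0+\dots+s_{k-1}$ is such that $s'^2-c$ has no component of degree greater than $2-2k$. As $s'$ commutes with $s'^2-c$, the component $e$ of degree $2-2k$ commutes with $s_0$. A chain map of negative degree from an injective resolution to itself is null-homotopic. So $-e=s_0s_k+s_ks_0$ for some $s_k$, and the induction continues.

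Now let $E=\bigoplus_{p,n}K^p(I^n)$, graded by $p+n$, with the operator $\partial=D+(-1)^pK^p(s)$. Since $D$ is odd and natural, $\partial^2=-K(c)+K(c)=0$. Consider the inclusions
\begin{equation}\label{zigzag}
\big(K(M),D\big)\longrightarrow(E,\partial)\longleftarrow\big(H^0_K(I^\bullet),H^0_K(s)\big).
\end{equation}
They are chain maps, because for degree reasons $s_k$ vanishes on $I^0$ and $D_k$ vanishes on $K^0$ for all $k\ge1$.

The part $\partial_0$ of $\partial$ of degree one is the differential of a first quadrant double complex. Its rows $K^p(I^\bullet)$ resolve $K^p(M)$ by exactness, and its columns $K^\bullet(I^n)$ resolve $H_K^0(I^n)$ by hypothesis. Hence the cokernel of either inclusion in \eqref{zigzag} is $\partial_0$-acyclic. It is then $\partial$-acyclic. Indeed, the top component of a $\partial$-cocycle $z$ is of the form $\partial_0z'$, so $z-\partial z'$ has lower top degree, and this process stops since the degrees are nonnegative.

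Thus $HP_K^\bullet(M)$ is the cohomology of the right hand term of \eqref{zigzag}, which depends on $K$ only through the functor $H^0_K$.
\end{proof}

\subsection{The Hopf cyclic complex and the perturbed Koszul complex}

Let $\Fg_2^\perp\subseteq\Fa^\ast$ be the annihilator of $\Fg_2$. For $M\in\Ac$ we set
\begin{equation*}
\Gamma(M)=\big\{m\in M\;\big|\;m\,\Fg_2^\perp=0,\ \text{ and }\ mZ^\sigma=0\text{ for all }Z\in\Fg_2\big\}.
\end{equation*}

\nin We recall two general facts. For any AYD module $N$ over $\Hc$, the spaces $N\ot_\Hc\Hc^{\ot n+1}\cong N\ot\Hc^{\ot n}$ form a para-cocyclic module, in which $\tau^{n+1}$ is the operator $T$ acting on $N$ \cite[Theorem 2.1 and its proof]{HKRS}. Its Hochschild complex is the cobar complex of the comodule $N$. On the normalized cochains of any para-cocyclic module one has \cite{GJ}
\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=1-\tau^{n+1}.
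\end{equation}
For stable $N$, the periodic cohomology $HP^\bullet(\Hc,N)$ is defined, as in \cite{RS3}, by the direct sum total complex with differential $b+B$. As usual, it may be computed on normalized cochains.

\begin{lemma}\label{lem-C}
The normalized cochains $C^n(M)=\Md\ot(\ker\ve)^{\ot n}$ form a curved complex with $D_0=b$ and $H^0_C=\Gamma$. If $Mc=0$, then $\Md$ is stable and $HP_C^\bullet(M)=HP^\bullet(\Hc,\Md)$.
\end{lemma}

\begin{proof}
Let $\gamma(z)=z/(e^z-1)$, a power series with constant term $1$. Then $\gamma(c)$ is a natural endomorphism of $M$, so it commutes with $b$ and $B$. By \eqref{para} and Proposition \ref{prop-T}, the operator $D=b+\gamma(c)B$ satisfies $D^2=\gamma(c)(1-e^c)=-c$. If $Mc=0$, then $T=\Id$ and $D=b+B$.

The space $H^0_C(M)$ consists of the $m$ with $\rho^\sigma(m)=1\ot m$. By \eqref{twist}, this holds if and only if $p_1(g)\ot m=1\ot m$ and $mv^\sigma=\ve(v)m$ for all $v$. The first condition means that $g\ot m\in\Vc\ot M$, which by \eqref{exp} is equivalent to $m\,\Fg_2^\perp=0$.
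\end{proof}

\nin On the Lie algebra side, we regard right modules as left modules by $Y\cdot m=-mY$. Let $W(M)=(\wedge(\Fa/\Fh)^\ast\ot M)^\Fh$ be the space of relative cochains. It carries the Chevalley-Eilenberg coboundary $d_{\rm CE}$ and the Koszul differential
$$d_{\rm K}(\alpha\ot m)=\sum_k\iota(e_k)\alpha\ot m\theta^k .$$
The latter preserves relative cochains, being $\Fa$-equivariant and anticommuting with contractions. For $Mc=0$, the cohomology of $d_{\rm CE}+d_{\rm K}$ on $W(M)$ is by definition $\widetilde{HP}{}^\bullet(\Fa,\Fh,M)$.

\medskip
\nin We change the grading of $W(M)$ as follows. Since $\Fh$ is semisimple, $\Fg_2$ has an $\Fh$-stable complement $\Fp$ in $\Fa$. Its choice splits $W(M)$ into the spaces
$$W^{p,q}(M)=\big(\wedge^p\Fg_2^\perp\ot\wedge^q(\Fg_2/\Fh)^\ast\ot M\big)^\Fh=C^q(\Fg_2,\Fh,\wedge^p\Fg_2^\perp\ot M),$$
and we place $W^{p,q}$ in degree $(r-p)+q\ge0$.

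\begin{lemma}\label{lem-W}
With this grading, $(W,d_{\rm CE}+d_{\rm K})$ is a curved complex, and $H^0_W\cong\Gamma$. If $Mc=0$, then $HP_W^\bullet(M)=\widetilde{HP}{}^{\bullet+r}(\Fa,\Fh,M)$.
\end{lemma}

\begin{proof}
The functors $W^{p,q}$ are exact, since $\Fh$ is semisimple and acts locally finitely. We have $d_{\rm CE}^2=d_{\rm K}^2=0$. To compute the anticommutator we work in $\wedge\Fa^\ast\ot M$. Let $[e_j,e_l]=\sum C^k_{jl}e_k$, let $\mu^j$ be exterior multiplication by $\theta^j$, let $\iota_k=\iota(e_k)$, and let $\hat\theta^k$ and $\hat e_k$ be the operators $m\mapsto m\theta^k$ and $m\mapsto me_k$. Cartan's formula and \eqref{rel} give
$$d_{\rm CE}\iota_l+\iota_ld_{\rm CE}=-\hat e_l+\sum C^k_{jl}\mu^j\iota_k,\qquad d_{\rm CE}\hat\theta^k-\hat\theta^kd_{\rm CE}=-\sum C^k_{jl}\mu^j\hat\theta^l .$$
Since $d_{\rm K}=\sum\hat\theta^k\iota_k$, the terms with structure constants cancel, and
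\begin{equation}\label{dirac}
(d_{\rm CE}+d_{\rm K})^2=-\sum\hat\theta^k\circ\hat e_k=-c .
\end{equation}

As $\Fg_2$ is a subalgebra, $d_{\rm CE}$ has components of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$ only, whose new degrees are $1$, $-1$ and $-3$. The components of $d_{\rm K}$ have bidegrees $(-1,0)$ and $(0,-1)$, and new degrees $1$ and $-1$. So $W$ is a curved complex.

Up to sign, the $(0,1)$-component of $d_{\rm CE}$ is the coboundary of the pair $(\Fg_2,\Fh)$ with coefficients in $\wedge^p\Fg_2^\perp\ot M$ \cite{HS}. The $(-1,0)$-component of $d_{\rm K}$ is
$$\kappa(\alpha\ot m)=\sum_{j=1}^r\iota(Y_j)\alpha\ot m\eta^j,$$
where $\{Y_j\}$ is a basis of $\Fp$ and $\{\eta^j\}$ is the dual basis of $\Fg_2^\perp$. Thus $D_0$ is the total differential of the double complex
\begin{equation}\label{double}
C^\bullet\big(\Fg_2,\Fh,(\wedge^{r-\bullet}\Fg_2^\perp\ot M,\kappa)\big).
\end{equation}
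Let $\omega$ span $\wedge^r\Fg_2^\perp$, so that $\omega Z=\sigma(Z)\omega$ for $Z\in\Fg_2$. Then $H^0_W(M)$ consists of the $\Fg_2$-invariant elements $\omega\ot m$ annihilated by $\kappa$, that is, of $\omega\ot\Gamma(M)$. The last claim holds because $(r-p)+q\equiv p+q+r$ modulo $2$.
\end{proof}

\subsection{Vanishing on injective modules}

We shall use the following classical fact, in which $\Fg_2$ acts on $\Fc$ by $(Z\cdot f)(v)=f(vZ)$. We include a proof for completeness.

\begin{lemma}\label{lem-R}
We have $H^n(\Fg_2,\Fh,\Fc)=0$ for $n>0$.
\end{lemma}

\begin{proof}
The relative complex is $C^\bullet(\Fl,\Fc)^\Fh$, a direct summand of $C^\bullet(\Fl,\Fc)$. So it suffices to prove that $H^n(\Fl,\Fc)=0$ for $n>0$.

By Ado's theorem, $\Fc$ is the directed union of the algebras $\Oc(G)$, where $G$ is the Zariski closure of the group generated by $\exp\Fg_2$ in a faithful finite dimensional representation. The ideal $\Fn=[\Fg_2,\Fl]$ acts nilpotently in every such representation \cite[\S5.3]{Bo}, so $N=\exp\Fn$ is a closed normal unipotent subgroup of $G$. The principal bundle $G\to G/N$ is trivial, because $G/N$ is affine and $N$ is an iterated extension of additive groups. Hence $C^\bullet(\Fn,\Oc(G))$ is the tensor product of $\Oc(G/N)$ with the de Rham complex of the affine space $N$. It follows that $H^n(\Fn,\Fc)=0$ for $n>0$.

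Now $\Fg_2/\Fn=\Fh\oplus\Fz$ with $\Fz=\Fl/\Fn$ central, and by Hochschild-Serre \cite{HS},
$$H^n(\Fl,\Fc)=H^n(\Fz,\Fc^\Fn),\qquad\Fc^\Fn=R(\Fg_2/\Fn)=R(\Fh)\ot R(\Cb)^{\ot\dim\Fz}.$$
The algebra $R(\Cb)$ consists of the exponential polynomials in one variable, and differentiation is surjective on it. The K\"unneth formula finishes the proof.
\end{proof}

\begin{proposition}\label{prop-vanish}
If $I\in\Ac$ is injective, then $H^n_C(I)=H^n_W(I)=0$ for $n>0$.
\end{proposition}

\begin{proof}
The formula $(fa)(v)=f(p_2(va^{-1}))$ makes $\Fc$ a right $\Fa$-module. On $\Fg_2$ it is the action of Lemma \ref{lem-R}, and $fu=u^{-1}\rt f$. Let
$$J=U(\Fa)\ot I\ot\Fc,$$
with the coaction given by the coproduct of $U(\Fa)$ and the action
$$(a\ot m\ot f)a'=a'^{-1}aa'\ot ma'\ot fa'.$$
Then $J\in\Ac$, and by \eqref{conj} the map $m\mapsto g\ot m\ot1$ is a monomorphism $I\to J$. It splits, so it is enough to prove the vanishing for $J$.

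We use the tensor identity in the following form. For a locally finite right $\Fg_2$-module $L$, view the elements of $L\ot\Fc$ as functions $F:\Vc\to L$, and put $(\beta F)(v)=F(v^{-1})v$. Then $\beta$ is an involution of $L\ot\Fc$, and $\beta(Fw)(v)=(\beta F)(wv)$. The right hand side does not involve the action on $L$. Hence the $\Fg_2$-module $L\ot\Fc$ is a direct sum of copies of $\Fc$.

We first treat $C$. Define $\pi:J\to\Vc\ot I$ by $\pi(a\ot m\ot f)=f(1)\,p_2(a)\ot m$. The comodule map $(\Id\ot\pi)\rho^\sigma:{}^\sigma\!J_\delta\to\Hc\ot(\Vc\ot I)$ sends $a\ot m\ot f$ to the function
$$v\mapsto f(v^{-1})\;p_1(v^{-1}av)\ot p_2(v^{-1}av)\ot mv^\sigma .$$
This is $\beta$, for the module $L=U(\Fa)\ot I$ twisted by $\sigma$, followed by the isomorphism $U(\Fa)\cong\Uc\ot\Vc$. So ${}^\sigma\!J_\delta$ is a cofree $\Hc$-comodule, and its cobar complex has no cohomology in positive degrees.

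We next treat $W$. Under symmetrization, $U(\Fa)\cong S(\Fp)\ot S(\Fg_2)$, and $\eta^j$ acts as $\partial/\partial Y_j$. Therefore $(\wedge^{r-\bullet}\Fg_2^\perp\ot J,\kappa)$ is the polynomial de Rham complex in $Y_1,\dots,Y_r$, tensored with a vector space. By the Poincar\'e lemma it is a resolution of $L\ot\Fc$, where now $L=\omega\ot\Vc\ot I$. The functors $C^q(\Fg_2,\Fh,-)$ are exact on locally finite modules, so \eqref{double} gives $H^n_W(J)=H^n(\Fg_2,\Fh,L\ot\Fc)$. This vanishes for $n>0$ by the tensor identity and Lemma \ref{lem-R}.
\end{proof}

\subsection{The van Est isomorphism}

\begin{theorem}\label{main}
Let $(\Fg_1,\Fg_2)$ be a matched pair of Lie algebras, and let $\Fh$ be any Levi subalgebra of $\Fg_2$. Let $M$ be a unimodular SAYD module over $\Fg_1\bowtie\Fg_2$ whose coaction is locally conilpotent and whose $\Fg_2$-action is locally finite. Then $\Md$ is a SAYD module over $R(\Fg_2)\acl U(\Fg_1)$, and
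\begin{equation*}
HP^\bullet\big(R(\Fg_2)\acl U(\Fg_1),\Md\big)\cong\widetilde{HP}{}^{\bullet+\dim\Fg_1}(\Fg_1\bowtie\Fg_2,\Fh,M).
\end{equation*}
\end{theorem}

\begin{proof}
The hypotheses say that $M\in\Ac$ and $Mc=0$. By Propositions \ref{prop-AYD} and \ref{prop-T}, $\Md$ is a SAYD module. By Lemmas \ref{lem-C} and \ref{lem-W}, the two sides are $HP_C^\bullet(M)$ and $HP_W^\bullet(M)$ for curved complexes with $H^0_C\cong H^0_W$. By Proposition \ref{prop-vanish}, Lemma \ref{lem-compare} applies to them.
\end{proof}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 4.6]{RS3}, which is stated without degrees. For $\Fg_1=0$ it gives \cite[Theorem 4.4]{RS3}. For the zero coaction it gives the van Est theorem of \cite{RS1} for $R(\Fg_2)\acl U(\Fg_1)$, with the degrees shifted as above.
\end{remark}

\section{Illustration}

We close with two examples. The first shows that the shift in Theorem \ref{main} cannot be omitted, and the second recovers the dimensions found in \cite[Section 5]{RS3}.

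\begin{example}
Let $\Fa=\Cb^3\rtimes sl_3$, with $\Fg_1=\Cb^3$ and $\Fg_2=\Fh=sl_3$. Let $M=\Cb^3$, with the action $mY=[m,Y]$ and the zero coaction. The space of relative $p$-cochains is $\Hom_{sl_3}(\wedge^p\Cb^3,\Cb^3)$, which is one dimensional for $p=1$ and zero otherwise. So $\widetilde{HP}(\Fa,\Fh,M)$ is one dimensional and odd, whereas by Theorem \ref{main} the space $HP(\Hc,\Md)$ is one dimensional and even.
\end{example}

\begin{example}
Let $\Fa=sl_2$, with $[Y,X]=X$, $[Z,X]=Y$ and $[Z,Y]=Z$. Take $\Fg_1=\langle X,Y\rangle$ and $\Fg_2=\langle Z\rangle$, so that $\Fh=0$ and $\sigma=1$. Let $M=\Cb\oplus sl_2^\ast$ be the quotient of $S(sl_2^\ast)$ by the polynomials of degree at least two, with the action $mY'=-\ad^\ast_{Y'}m$ for $Y'\in sl_2$ and with $\Fa^\ast$ acting by multiplication. The submodule $sl_2^\ast$ has zero coaction and, by Whitehead's theorem, no cohomology. Hence $\widetilde{HP}(sl_2,0,M)\cong H(sl_2,\Cb)$, and $HP(\Hc,M_\delta)$ is one dimensional in each parity.

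The Schwarzian Hopf algebra of \cite[Section 5]{RS3} is obtained by replacing $R(\Cb)$ with its subalgebra $\Cb[\delta_1]$, on which $Z$ acts as $d/d\delta_1$. Our proof applies to it once $\Ac$ is restricted to the modules on which $Z$ is locally nilpotent. Indeed, $\ad Z$ is nilpotent on $\widetilde\Fa$, so this subcategory has enough injectives and is preserved by the passage from $I$ to $U(\Fa)\ot I\ot\Cb[\delta_1]$. Lemma \ref{lem-R} becomes the surjectivity of $d/d\delta_1$. Thus the periodic cohomology of the Schwarzian Hopf algebra with coefficients in $M_\delta$ is also one dimensional in each parity.
\end{example}

\end{document}
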